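\documentclass{siamltex}
\usepackage{amsmath,amsfonts}

\newcommand{\iprod}[1]{\langle#1\rangle}
\newcommand{\I}{{\mathcal I}}
\newcommand{\W}{{\mathcal W}}
\newcommand{\T}{{\mathcal T}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}

\title{Failure of monotone decay and the sharp energy law for time-fractional gradient flows and their Petrov-Galerkin approximations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We settle the question of whether the energy of a gradient flow with a Caputo time derivative of order $0<\beta<1$ must decrease in time. The answer is negative for every $\beta$. For the time-fractional Allen--Cahn, Cahn--Hilliard and molecular beam epitaxy equations, every neighbourhood of every nondegenerate unstable steady state contains an open set of initial data for which the energy rises between two positive times. The number of possible oscillations is unbounded as the interface width tends to zero. Monotonicity also fails for a smooth, uniformly convex energy. Consequently, no time-stepping method that converges in the energy space can decrease the original energy at every step for all data. We also identify the law that does hold: for $s\le t$, the energy lost by time $t$ is at least $\sin^2(\beta\pi/2)$ times the energy lost by time $s$, and this constant is optimal. The discontinuous Petrov-Galerkin method of any degree obeys the same law, with the same constant, on arbitrary time meshes.
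\end{abstract}

\pagestyle{myheadings}\thispagestyle{plain}
\markboth{THE ENERGY LAW OF TIME-FRACTIONAL GRADIENT FLOWS}{THE ENERGY LAW OF TIME-FRACTIONAL GRADIENT FLOWS}

\section{Introduction}
In this paper, we determine what remains of the energy dissipation law for the time-fractional gradient flow
\begin{equation}\label{eq:flow}
\partial_t^\beta u+E'(u)=0\quad\text{for } t>0,\qquad u(0)=u_0,
\end{equation}
and for its discretization by the time-stepping discontinuous Petrov-Galerkin (DPG) method of Mustapha, Abdallah and Furati \cite{MAF}. Here $E$ is an energy functional on a Hilbert space, $0<\beta<1$, and the Caputo derivative is $\partial_t^\beta u:=\I^{1-\beta}u'$, where
\[
\I^\mu v(t):=\int_0^t\omega_\mu(t-s)v(s)\,ds\quad\text{with}\quad \omega_\mu(t):=\frac{t^{\mu-1}}{\Gamma(\mu)} .
\]

The Dirichlet energy gives the subdiffusion equation studied in \cite{MAF}, where the order $\beta$ is written as $1-\alpha$. Double-well energies give the time-fractional Allen--Cahn, Cahn--Hilliard and molecular beam epitaxy (MBE) equations, which model phase separation and coarsening in media with memory.

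\subsection{Motivation and outline of the paper}
The DPG method is unconditionally stable because the time derivative of its solution is an admissible test function. In the absence of a source, the stability theorem of \cite{MAF} bounds the energy at each time level by the initial energy. When $\beta=1$, the same test function gives much more, namely
\begin{equation}\label{eq:mono}
E(u(t))\le E(u(s))\quad\text{for all } 0\le s\le t .
\end{equation}
This is the property by which numerical methods for gradient flows are usually judged. For $\beta<1$ it holds for linear subdiffusion, and it is observed in phase-field simulations. Its validity for nonlinear problems has been an open question since the work of Tang, Yu and Zhou \cite{TYZ}; see in particular \cite{FKW}. Until it is answered, one does not know which stability property a scheme should be asked to preserve.

We answer the question with three results, each valid for every $0<\beta<1$.

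First, \eqref{eq:mono} is false for the three standard phase-field equations. Suppose that the linearization at a nondegenerate steady state has $K\ge1$ distinct negative eigenvalues. Then there are data arbitrarily close to that state for which the energies at $K+1$ times appear in \emph{any prescribed order} (Theorem~\ref{thm:main} and Corollary~\ref{cor:order}). For the Allen--Cahn equation with a thin interface, the rescaled energy can follow any continuous profile on a time window, to any accuracy (Corollary~\ref{cor:profile}). Every convergent numerical method inherits these rises (Corollary~\ref{cor:num}).

Second, convexity does not restore \eqref{eq:mono}. Adding a convex function of one linear functional to the Dirichlet energy can already destroy it (Theorem~\ref{thm:convex}).

Third, the correct replacement for \eqref{eq:mono} is
\begin{equation}\label{eq:law}
E(u(t))\le E(u(s))+\cos^2\Big(\frac{\beta\pi}{2}\Big)\big[E(u_0)-E(u(s))\big]\quad\text{for all } 0\le s\le t .
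\end{equation}
Thus at most the fraction $\cos^2(\beta\pi/2)$ of the energy already lost can ever be regained. The inequality contains the known bound $E(u(t))\le E(u_0)$ and reduces to \eqref{eq:mono} as $\beta\to1$. It holds for the DPG method with no restriction on the degree or the steps (Theorem~\ref{thm:discrete}), and for the flow itself (Theorem~\ref{thm:flow}). The constant cannot be lowered, even for smooth energies on $\R^2$ (Theorem~\ref{thm:sharp}).

The mechanism behind the first result is as follows. A solution that lingers near a saddle point is pulled back towards its initial value by a memory force of size $t^{-\beta}$, which changes slowly. An unstable mode grows much faster and may have either sign. With the right sign it moves along that force, which then does work on the system, and the energy rises. This requires the initial displacement to have a nonzero unstable component. We show that the nonlinearity supplies one.

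The rises that we construct for the phase-field equations are small and come from finely tuned data, so they are consistent with the simulations. We do not determine the best constant in \eqref{eq:law} for these particular energies.

Section~\ref{sec:scheme} describes the models and the scheme. In Section~\ref{sec:law} we prove existence and the law \eqref{eq:law}, first for the scheme and then, by passing to the limit, for the flow. The counterexamples for the phase-field equations are constructed in Section~\ref{sec:saddle}. Section~\ref{sec:examples} contains explicit Allen--Cahn data, the proof of optimality, and the convex example.

\subsection{Literature review}
The DPG method was analyzed in \cite{MAF} for linear subdiffusion, using coercivity and continuity properties of the Caputo derivative from \cite{MS}. Its lowest-order version is closely related to the averaged L1 formula, which was applied to MBE models in \cite{JLGZ}. For equations of integer order, the preservation of energy identities by methods of this type goes back at least to \cite{FS}.

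For the time-fractional phase-field equations, the bound $E(u(t))\le E(u_0)$ and discrete versions of it were proved in \cite{TYZ}. An energy law in a weighted average sense was obtained in \cite{DYZ} for convolution quadrature schemes. In \cite{QTY} it was shown that a weighted time average of the energy decreases and that the Caputo derivative of the energy is nonpositive. Decreasing functionals consisting of the energy plus a history term were constructed in \cite{LTZ,QTWY,FKW}. Convex energies were studied in \cite{LS}. Solutions of scalar autonomous equations are monotone \cite{FLLX}, which gives \eqref{eq:mono} in dimension one. To our knowledge, neither a counterexample to \eqref{eq:mono} for the phase-field equations nor the sharp law \eqref{eq:law} has appeared before.

Several tools are borrowed. The inequality \eqref{eq:law} is a short consequence of causality and the continuity estimate in \cite{MS,MAF}. The extremal problem behind its optimality is a version of the recoverable work problem of linear viscoelasticity \cite{BO}. Our fixed point argument combines the Lyapunov--Perron method, developed for fractional equations in \cite{CDST}, with Shilnikov's idea of prescribing the unstable coordinates at the final time \cite{Sh}.

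\setcounter{equation}{0}
\section{Numerical scheme}\label{sec:scheme}
Let $V\subset H$ be real separable Hilbert spaces, with a dense and compact embedding. We write $\iprod{\cdot,\cdot}$ for the inner product of $H$ and for its extension to $V'\times V$. Let $A_0:V\to V'$ be the operator defined by the inner product of $V$, and let $H_\theta$ be the space with norm $\|v\|_\theta:=\|A_0^{\theta/2}v\|$. Thus $H_0=H$ and $H_1=V$. Throughout, we assume the following.

\medskip
(H) \emph{The energy $E\in C^1(V)$ is bounded below and has bounded sublevel sets. Moreover, $E'(u)=A_0u+G_0(u)$, where $G_0:V\to H_{-1/2}$ is Lipschitz continuous on bounded sets.}
\medskip

A \emph{solution} of \eqref{eq:flow} on $[0,T]$ is a function $u\in C([0,T];V)$ such that $u=u_0-\I^\beta E'(u)$ in $V'$.

To describe the three models, let $\Omega$ be a bounded connected Lipschitz domain or a flat torus, of dimension $d\le3$. For $\eps>0$, put
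\begin{equation}\label{eq:GL}
E(u)=\int_\Omega\Big(\frac{\eps^2}{2}|\nabla z|^2+\frac14\big(|z|^2-1\big)^2\Big)dx,
\end{equation}
where $z=z(u)$ and the spaces are chosen as follows.
\begin{itemize}
\item[(AC)] $z=u$, $H=L_2(\Omega)$, and $V=H^1(\Omega)$ or $H^1_0(\Omega)$. The flow is $\partial_t^\beta u=\eps^2\Delta u+u-u^3$.
\item[(CH)] $z=\bar u+u$ with a fixed mean value $\bar u\in\R$. The space $V$ consists of the functions in $H^1(\Omega)$ with mean zero, and $H$ is its completion in the norm $\|(-\Delta)^{-1/2}v\|_{L_2}$. The flow is $\partial_t^\beta z=\Delta(-\eps^2\Delta z+z^3-z)$.
\item[(MBE)] $\Omega$ is a torus, $z=\nabla u$, and $H$ and $V$ consist of the functions with mean zero in $L_2(\Omega)$ and $H^2(\Omega)$. The flow is $\partial_t^\beta u=-\eps^2\Delta^2u+\nabla\cdot((|\nabla u|^2-1)\nabla u)$.
\end{itemize}
Let $L$ be the linear part of $u\mapsto z(u)$, so that $L$ is the identity or the gradient. Take $A_0$ to be the operator of the form $\eps^2\int_\Omega|\nabla Lv|^2$, plus $\int_\Omega v^2$ in case (AC). In all three cases,
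\begin{equation}\label{eq:emb}
\|Lv\|_{L_6}\le C\|v\|_1\quad\text{and}\quad\|Lv\|_{L_2}\le C\|v\|_{1/2}.
\end{equation}
Hence (H) holds by H\"older's inequality.

For the scheme, take any partition $0=t_0<\dots<t_N=T$, with $I_n=(t_{n-1},t_n)$ and maximum step $k$. Let $S_h\subset V$ be any finite-dimensional subspace, and let $m\ge1$. The trial space $\W(S_h)$ consists of the continuous $S_h$-valued functions that are polynomials of degree at most $m$ on each $I_n$. The test space $\T(S_h)$ consists of the piecewise polynomials of degree at most $m-1$, with no continuity imposed. Given $u_{0h}\in S_h$, a DPG solution is a function $U\in\W(S_h)$ with $U(0)=u_{0h}$ and
\begin{equation}\label{eq:DPG}
\int_0^T\Big(\iprod{\partial_t^\beta U,X}+\iprod{E'(U),X}\Big)dt=0\quad\text{for all } X\in\T(S_h).
\end{equation}
For the Dirichlet energy, this is the scheme of \cite{MAF} with zero source.

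\setcounter{equation}{0}
\section{Well-posedness and the energy law}\label{sec:law}
For $v,w\in L_2((0,\infty);H)$ with bounded support, extended by zero to $\R$, define
\[
B(v,w):=\int_0^\infty\iprod{\I^{1-\beta}v,w}\,dt,\qquad [v]^2:=\frac1{2\pi}\int_\R|\xi|^{\beta-1}\|\hat v(\xi)\|^2\,d\xi ,
\]
where $\hat v$ is the Fourier transform. Set $c_\beta:=\sin(\beta\pi/2)$. The first two properties below are essentially those of \cite[Lemma 3.1]{MS}. We include the proof because the exact constants matter.

\begin{lemma}\label{lem:B}
We have
\begin{itemize}
\item[(i)] $B(v,v)=c_\beta[v]^2$;
\item[(ii)] $|B(v,w)|\le[v]\,[w]$;
\item[(iii)] $\|\int_s^tv\,dr\|\le C(t-s)^{\beta/2}[v]$ for $s<t$.
\end{itemize}
\end{lemma}
\begin{proof}
The Fourier transform of $e^{-\delta t}\omega_{1-\beta}(t)$ is $(\delta+i\xi)^{\beta-1}$. We apply Plancherel's theorem and let $\delta\to0$. Since $\hat v$ and $\hat w$ are bounded and square integrable, dominated convergence gives
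\[
B(v,w)=\frac1{2\pi}\int_\R(i\xi)^{\beta-1}\iprod{\hat v,\hat w}\,d\xi .
\]
The multiplier has modulus $|\xi|^{\beta-1}$ and real part $c_\beta|\xi|^{\beta-1}$, which proves (i) and (ii). Property (iii) follows from the Cauchy-Schwarz inequality and the identity $\int_\R|\xi|^{1-\beta}|\hat 1_{(s,t)}|^2d\xi=C(t-s)^\beta$.
\end{proof}

We can now prove the discrete energy law. No step size restriction is imposed, so we do not claim that the nonlinear step equations have only one solution.

\begin{theorem}\label{thm:discrete}
The scheme \eqref{eq:DPG} has a solution, which can be computed step by step. For $0\le j\le n\le N$, every solution satisfies
\begin{equation}\label{eq:dlaw}
E(U(0))-E(U(t_n))\ge c_\beta^2\,\big[E(U(0))-E(U(t_j))\big]\ge0 .
\end{equation}
\end{theorem}
\begin{proof}
Let $v_n$ be equal to $U'$ on $(0,t_n)$ and zero elsewhere. Suppose that $U$ is known on $[0,t_{n-1}]$. For $Y\in\T(S_h)$ supported on $I_n$, continue $U$ by setting $U'=Y$ on $I_n$. On test functions supported on $I_n$, the left-hand side of \eqref{eq:DPG} is a linear functional $R(Y)$ that depends continuously on $Y$, and
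\[
R(Y)Y=c_\beta[Y]^2+B(v_{n-1},Y)+E(U(t_n))-E(U(t_{n-1})).
\]
Since $E$ is bounded below, this is positive when $[Y]$ is large. By Brouwer's theorem, $R$ has a zero. This proves existence.

Choosing $X=v_n$ in \eqref{eq:DPG} gives
\begin{equation}\label{eq:identity}
E(U(0))-E(U(t_n))=B(v_n,v_n)=c_\beta[v_n]^2 .
\end{equation}
For $j\le n$, the functions $\I^{1-\beta}v_n$ and $\I^{1-\beta}v_j$ agree on $(0,t_j)$. Hence
\[
c_\beta[v_j]^2=B(v_j,v_j)=B(v_n,v_j)\le[v_n]\,[v_j].
\]
Therefore $[v_n]\ge c_\beta[v_j]$, and \eqref{eq:dlaw} follows from \eqref{eq:identity}.
\end{proof}

To pass to the flow we need the Mittag-Leffler solution formula, for eigenvalues of both signs. Let $a\ne0$ and let $g$ be continuous. The scalar equation $y=y_0-\I^\beta(ay+g)$ has the unique solution
\begin{equation}\label{eq:scalar}
y=e_a\,y_0-f_a*g,
\end{equation}
where $*$ is convolution on $(0,t)$, and $e_a$ and $f_a$ have the Laplace transforms $\zeta^{\beta-1}/(\zeta^\beta+a)$ and $1/(\zeta^\beta+a)$. Put $D_a(r):=r^{2\beta}+2ar^\beta\cos\beta\pi+a^2$ and
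\[
\tilde e_a(t):=\frac{\sin\beta\pi}{\pi}\int_0^\infty\frac{a\,r^{\beta-1}e^{-rt}}{D_a(r)}\,dr,\qquad
\tilde f_a(t):=\frac{\sin\beta\pi}{\pi}\int_0^\infty\frac{r^{\beta}e^{-rt}}{D_a(r)}\,dr .
\]

\begin{lemma}\label{lem:ML}
If $a>0$, then $e_a=\tilde e_a$ and $f_a=\tilde f_a$. If $a<0$ and $\sigma=|a|^{1/\beta}$, then
\begin{equation}\label{eq:split}
e_a(t)=\tilde e_a(t)+\beta^{-1}e^{\sigma t},\qquad f_a(t)=\tilde f_a(t)+\beta^{-1}\sigma^{1-\beta}e^{\sigma t}.
\end{equation}
In both cases, with $C$ depending only on $\beta$,
\begin{equation}\label{eq:MLbounds}
|\tilde e_a(t)|\le\frac{C}{1+|a|t^\beta},\qquad |\tilde f_a(t)|\le\frac{C\,t^{\beta-1}}{(1+|a|t^\beta)^2},\qquad
\lim_{t\to\infty}t^\beta\tilde e_a(t)=\frac1{a\,\Gamma(1-\beta)} .
\end{equation}
\end{lemma}
\begin{proof}
Collapse the Laplace inversion contour onto the negative real axis. The cut contributes $\tilde e_a$ and $\tilde f_a$. The only pole in the cut plane is $\zeta=\sigma$, which occurs when $a<0$, and its residues give \eqref{eq:split}.

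Since $|\cos\beta\pi|<1$, we have $D_a(r)\ge c(r^\beta+|a|)^2$. The identity $\int_0^\infty|a|r^{\beta-1}(r^\beta+|a|)^{-2}dr=1/\beta$ shows that $|\tilde e_a|\le C$. The remaining bounds follow from $D_a\ge ca^2$ and $D_a\ge cr^{2\beta}$. For the limit, replace $r$ by $r/t$ and use dominated convergence, together with $\Gamma(\beta)\Gamma(1-\beta)=\pi/\sin\beta\pi$.
\end{proof}

Suppose that $A$ has an $H$-orthonormal eigenbasis $\varphi_j$ with nonzero eigenvalues $a_j$, where $\inf|a_j|>0$. Suppose also that $\sum_j|a_j|^\theta\iprod{v,\varphi_j}^2$ is equivalent to $\|v\|_\theta^2$ for $|\theta|\le1$. Let $\cS(t)$ and $\cF(t)$ be the diagonal operators with entries $\tilde e_{a_j}(t)$ and $\tilde f_{a_j}(t)$. Then $\cS$ is strongly continuous on $[0,\infty)$. Bounding $|\tilde e_{a_j}|$ and $|a_j|^{3/4}|\tilde f_{a_j}|$ by \eqref{eq:MLbounds}, we obtain
\begin{equation}\label{eq:SF}
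\|\cS(t)v\|_1\le C(1+t)^{-\beta}\|v\|_1,\qquad \|\cF(t)g\|_1\le C\kappa(t)\|g\|_{-1/2},
\end{equation}
where $\kappa(t):=\min\{t^{\beta/4-1},t^{-1-\beta}\}$ is integrable on $(0,\infty)$.

We shall also use the singular Gronwall inequality \cite[Lemma 7.1.1]{Henry}: if a bounded function $\phi\ge0$ satisfies $\phi\le b+C\I^\theta\phi$ on $[0,T]$ with constants $b\ge0$ and $\theta>0$, then $\phi\le C'b$, where $C'$ depends only on $C$, $\theta$ and $T$.

\begin{theorem}\label{thm:flow}
For every $u_0\in V$ and $T>0$, problem \eqref{eq:flow} has a unique solution. It depends continuously on $u_0$ in $C([0,T];V)$ and satisfies \eqref{eq:law}. Moreover:
\begin{itemize}
\item[(i)] For fixed $S_h$ and $u_{0h}$, the DPG solutions converge uniformly on $[0,T]$, as $k\to0$, to the gradient flow $u_h$ of $E|_{S_h}$ starting from $u_{0h}$.
\item[(ii)] Let $S_h$ be spanned by the first $J$ eigenvectors of $A_0$, and let $u_{0h}$ be the orthogonal projection of $u_0$. Then $u_h\to u$ in $C([0,T];V)$ as $J\to\infty$.
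\end{itemize}
\end{theorem}
\begin{proof}
{\bf Step 1:} The limit $k\to0$. By \eqref{eq:identity} and Lemma~\ref{lem:B}(iii), the DPG solutions are bounded in $C^{\beta/2}([0,T];S_h)$. Hence every sequence of them with $k\to0$ has a uniformly convergent subsequence. Call the limit $u_h$, and let $\nabla_hE$ be the gradient of $E|_{S_h}$ in the inner product of $H$. Test functions that are constant on $(0,t_n)$ and vanish afterwards give
\[
\I^{1-\beta}(U-u_{0h})(t_n)+\int_0^{t_n}\nabla_hE(U)\,dt=0 .
\]
In the limit, $\I^{1-\beta}\big(u_h-u_{0h}+\I^\beta\nabla_hE(u_h)\big)=0$ on $[0,T]$. Since $\I^{1-\beta}$ is injective, $u_h$ is a solution of the finite-dimensional flow. It is unique by Gronwall's inequality, and (i) follows. Passing to the limit in \eqref{eq:dlaw} shows that $u_h$ satisfies \eqref{eq:law} and $E(u_h(t))\le E(u_{0h})$.

{\bf Step 2:} The limit $J\to\infty$. Let $P_J$ be the projection in (ii), and write $u^J$ for the corresponding $u_h$. By Step 1 and (H), the $u^J$ are bounded in $C([0,T];V)$. With $\cS$ and $\cF$ formed from $A_0$, formula \eqref{eq:scalar} gives
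\[
u^J(t)=\cS(t)P_Ju_0-\int_0^t\cF(t-s)P_JG_0(u^J(s))\,ds .
\]
So, for $J'>J$,
\[
\|(u^{J'}-u^J)(t)\|_1\le b_J+C\int_0^t\kappa(t-s)\|(u^{J'}-u^J)(s)\|_1\,ds,
\]
where
\[
b_J=C\|(I-P_J)u_0\|_1+C\int_0^T\|\cF(t)(I-P_J)\|_{H_{-1/2}\to V}\,dt .
\]
By \eqref{eq:MLbounds} and dominated convergence, $b_J\to0$. Gronwall's inequality shows that $u^J$ converges in $C([0,T];V)$. The limit solves \eqref{eq:flow} and inherits both energy inequalities.

Finally, by \eqref{eq:scalar}, every solution satisfies $u=\cS u_0-\cF*G_0(u)$. The same Gronwall argument therefore gives uniqueness and continuous dependence.
\end{proof}

\setcounter{equation}{0}
\section{Energy analysis near an unstable steady state}\label{sec:saddle}
In this section, $E$ is the energy \eqref{eq:GL} of (AC), (CH) or (MBE), and $u_*\in V$ satisfies $E'(u_*)=0$. We construct solutions that stay near $u_*$ for a long time and then leave in a prescribed way, and we expand their energy at the time of departure.

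\subsection{Linearization and nonlinear coupling}
The operator $A:=E''(u_*)$ is symmetric, and $A-A_0$ is bounded from $V$ to $H_{-1/2}$. So $A$ satisfies a G\aa rding inequality and has an $H$-orthonormal eigenbasis $\varphi_j$ with eigenvalues $a_j\to\infty$. We assume that $u_*$ is \emph{nondegenerate and unstable}:
\begin{equation}\label{eq:saddle}
a_1\le\dots\le a_\nu<0<a_{\nu+1}\le\cdots\quad\text{for some }\nu\ge1 .
\end{equation}
Then $\sum_j|a_j|^\theta\iprod{v,\varphi_j}^2$ is equivalent to $\|v\|_\theta^2$ for $\theta=0,1$, and hence for $|\theta|\le1$ by interpolation and duality. From now on, $\cS$ and $\cF$ are formed from $A$. We put $\sigma_j:=|a_j|^{1/\beta}$ for $j\le\nu$, and let $V_+$ be the closed span in $V$ of the $\varphi_j$ with $j>\nu$.

The basic example is $u_*=0$, with $\bar u=0$ in case (CH). If $\lambda_j$ are the eigenvalues of $-\Delta$ with the relevant boundary conditions, then the eigenvalues of $A$ are $\eps^2\lambda_j-1$ for (AC), and $\lambda_j(\eps^2\lambda_j-1)$ for (CH) and (MBE). So \eqref{eq:saddle} holds for all small $\eps$ with $\eps^{-2}\notin\{\lambda_j\}$, and the number of distinct negative eigenvalues tends to infinity as $\eps\to0$.

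Write $z_*=z(u_*)$. Then $E'(u_*+w)=Aw+G(w)$, where $G=G_2+G_3$ and
\begin{align*}
\iprod{G_2(w),\chi}&=\int_\Omega\Big(|Lw|^2\,z_*\cdot L\chi+2(z_*\cdot Lw)(Lw\cdot L\chi)\Big)dx,\\
\iprod{G_3(w),\chi}&=\int_\Omega|Lw|^2\,Lw\cdot L\chi\,dx .
\end{align*}
Let $p=3$ if $z_*\equiv0$, and $p=2$ otherwise, so that $G_p$ is the leading term. By \eqref{eq:emb}, on the unit ball of $V$ we have
\begin{equation}\label{eq:G}
\begin{aligned}
\|G(w)-G(\bar w)\|_{-1/2}&\le C(\|w\|_1+\|\bar w\|_1)^{p-1}\|w-\bar w\|_1,\\
\|G(w)-G_p(w)\|_{-1/2}&\le C\|w\|_1^{p+1}.
\end{aligned}
\end{equation}

The next lemma says that the stable modes can drive all the unstable ones.

\begin{lemma}\label{lem:coupling}
There is a finite linear combination $y$ of the $\varphi_j$ with $j>\nu$ such that
\begin{equation}\label{eq:eta}
\eta_j:=\sigma_j^{1-\beta}\int_0^\infty e^{-\sigma_jt}\iprod{G_p(\cS(t)y),\varphi_j}\,dt\ne0\quad\text{for } 1\le j\le\nu .
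\end{equation}
\end{lemma}
\begin{proof}
{\bf Step 1:} For each $j\le\nu$, the map $w\mapsto\iprod{G_p(w),\varphi_j}$ does not vanish identically on $V_+$.

Write this map as $\int_\Omega g(x,Lw(x))\,dx$, where $g(x,\cdot)$ is a homogeneous polynomial of degree $p$. We claim that $g(x,\cdot)\ne0$ on a set of positive measure. Note that $L\varphi_j\not\equiv0$. If $p=3$, the claim follows by evaluating $g(x,\cdot)$ at $L\varphi_j(x)$.

Let $p=2$. The steady state is smooth in $\Omega$ by elliptic regularity. It is then real analytic there, because smooth solutions of analytic elliptic equations are analytic \cite{Morrey}. Hence $z_*\ne0$ almost everywhere. Consider a point where $z_*$ and $L\varphi_j$ are both nonzero. If $z_*\cdot L\varphi_j\ne0$, then $g(x,z_*)=3|z_*|^2z_*\cdot L\varphi_j\ne0$. Otherwise, $g(x,z_*+L\varphi_j)=2|z_*|^2|L\varphi_j|^2\ne0$. This proves the claim.

We can therefore choose a constant $\zeta\ne0$ (a vector in case (MBE)) and a smooth function $\chi\ge0$, supported in a small ball in $\Omega$, such that $\int_\Omega\chi^pg(x,\zeta)\,dx\ne0$. Let $\vartheta(r)=\cos r+\cos2r$. The mean values of $\vartheta$, $\vartheta^2$ and $\vartheta^3$ are $0$, $1$ and $3/4$. For $\ell\to\infty$, set
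\[
w_\ell=\zeta\,\chi(x)\vartheta(\ell x_1)\ \text{ if } L=I,\qquad
w_\ell=\ell^{-1}\chi(x)\int_0^{\ell\zeta\cdot x}\vartheta(r)\,dr\ \text{ if } L=\nabla .
\]
In cases (CH) and (MBE), subtract the mean of $w_\ell$, which tends to zero. Then $Lw_\ell$ is bounded in $L_\infty$, and $\iprod{G_p(w_\ell),\varphi_j}$ converges to the mean of $\vartheta^p$ times $\int_\Omega\chi^pg(x,\zeta)\,dx$. This limit is nonzero.

Moreover, $w_\ell\to0$ weakly in $L_2$, so $\iprod{w_\ell,\varphi_i}\to0$ for each $i$. Removing the components along $\varphi_1,\dots,\varphi_\nu$ thus changes $Lw_\ell$ by a term that tends to zero in $L_4$. By H\"older's inequality the limit is unchanged, and the modified functions lie in $V_+$.

{\bf Step 2:} Choice of $y$. Let $y=\sum_{\nu<i\le J}y_i\varphi_i$. By Step 1 and density, for large $J$ each $\iprod{G_p(y),\varphi_j}$ with $j\le\nu$ is a nonzero polynomial in the $y_i$. The polynomial $\eta_j$ is obtained from it by multiplying the coefficient of each monomial $y_{i_1}\cdots y_{i_p}$ by
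\[
\sigma_j^{1-\beta}\int_0^\infty e^{-\sigma_jt}\,e_{a_{i_1}}(t)\cdots e_{a_{i_p}}(t)\,dt .
\]
This number is positive, since $e_a>0$ for $a>0$. Hence each $\eta_j$ is a nonzero polynomial, and so is $\eta_1\cdots\eta_\nu$. Choose $y$ where this product does not vanish.
\end{proof}

\subsection{Solutions with a prescribed departure}
Fix any $y$ as in Lemma~\ref{lem:coupling}. In the rest of this section, constants may depend on $y$ and on the numbers $\gamma_j$ below, but not on $\rho$ or $T$.

\begin{theorem}\label{thm:bvp}
Let $\gamma_1,\dots,\gamma_\nu\in\R$. There is $\rho_0>0$ such that, for $0<\rho\le\rho_0$ and $T\ge1$, problem \eqref{eq:flow} has a solution $u=u_*+w$ on $[0,T]$ with
\begin{equation}\label{eq:data}
w(0)=\rho y+\sum_{j\le\nu}b_j\varphi_j,\qquad |b_j-\rho^p\eta_j|\le C\rho^{p+1}+C\rho^pe^{-\sigma_jT},
\end{equation}
and, for $0\le t\le T$,
\begin{equation}\label{eq:expansion}
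\Big\|w(t)-\cS(t)w(0)-\rho^{p+1}T^{-\beta}\sum_{j\le\nu}\gamma_je^{\sigma_j(t-T)}\varphi_j\Big\|_1\le C\rho^p(1+t)^{-2\beta}.
\end{equation}
\end{theorem}
\begin{proof}
Equip $C([0,T];V)$ with the norm $|w|_T:=\sup_t(1+t)^\beta\|w(t)\|_1$. Given $w$, put $g_j(s)=\iprod{G(w(s)),\varphi_j}$ and $\mu(t)=\sum_{j\le\nu}\mu_j(t)\varphi_j$, where
\[
\mu_j(t):=\rho^{p+1}\gamma_jT^{-\beta}e^{\sigma_j(t-T)}+\beta^{-1}\sigma_j^{1-\beta}\int_t^Te^{\sigma_j(t-s)}g_j(s)\,ds .
\]
Define
\[
\Phi w(t):=\cS(t)\big(\rho y+\beta\mu(0)\big)-\int_0^t\cF(t-s)G(w(s))\,ds+\mu(t).
\]

{\bf Step 1:} A fixed point of $\Phi$ gives a solution. Let $w=\Phi w$ and set $b_j=\beta\mu_j(0)$. For $j\le\nu$,
\[
\mu_j(t)=\beta^{-1}e^{\sigma_jt}b_j-\beta^{-1}\sigma_j^{1-\beta}\int_0^te^{\sigma_j(t-s)}g_j(s)\,ds .
\]
So, by \eqref{eq:split}, $\iprod{w,\varphi_j}=e_{a_j}b_j-f_{a_j}*g_j$. For $j>\nu$, the same formula holds with $\rho\iprod{y,\varphi_j}$ in place of $b_j$. By \eqref{eq:scalar}, $u_*+w$ solves \eqref{eq:flow}, and $w(0)=\rho y+\sum_{j\le\nu}b_j\varphi_j$.

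{\bf Step 2:} Existence of a fixed point. We first note that
\begin{equation}\label{eq:conv}
\int_0^t\kappa(t-s)(1+s)^{-2\beta}ds+\sum_{j\le\nu}\int_t^\infty e^{\sigma_j(t-s)}(1+s)^{-2\beta}ds\le C(1+t)^{-2\beta}.
\end{equation}
Only the first integral with $t\ge2$ needs comment. For $s\ge t/2$ we use the integrability of $\kappa$. The part with $s\le t/2$ is at most $Ct^{-1-\beta}\int_0^t(1+s)^{-\beta}ds\le Ct^{-2\beta}$.

If $|w|_T\le1$, then \eqref{eq:G} and $p\ge2$ give $\|G(w(s))\|_{-1/2}\le C|w|_T^p(1+s)^{-2\beta}$. There is a corresponding bound for differences. Also, $(1+t)^\beta T^{-\beta}\le2$ on $[0,T]$. Hence \eqref{eq:SF} and \eqref{eq:conv} yield, on the unit ball,
\begin{align*}
|\Phi w-\rho\,\cS y|_T&\le C|w|_T^p+C\rho^{p+1},\\
|\Phi w-\Phi\bar w|_T&\le C(|w|_T+|\bar w|_T)^{p-1}|w-\bar w|_T .
\end{align*}
Let $M=1+\sup_{t\ge0}(1+t)^\beta\|\cS(t)y\|_1$. For small $\rho$, uniformly in $T$, the map $\Phi$ is a contraction of the ball $|w|_T\le M\rho$ into itself. Its fixed point satisfies
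\begin{equation}\label{eq:first}
|w-\rho\,\cS y|_T\le C\rho^p\le C\rho^2 .
\end{equation}

{\bf Step 3:} The estimates. The function inside the norm in \eqref{eq:expansion} consists of the convolution with $\cF$ and the integrals in the $\mu_j$. So \eqref{eq:expansion} follows from \eqref{eq:conv}.

By \eqref{eq:G} and \eqref{eq:first}, $g_j(s)=\rho^p\iprod{G_p(\cS(s)y),\varphi_j}+O(\rho^{p+1})$ uniformly in $s$. Insert this in
\[
b_j=\sigma_j^{1-\beta}\int_0^Te^{-\sigma_js}g_j(s)\,ds+\beta\rho^{p+1}\gamma_jT^{-\beta}e^{-\sigma_jT}
\]
and compare with \eqref{eq:eta}. This gives \eqref{eq:data}.
\end{proof}

\subsection{The energy estimates}
We are ready for the main theorem. It shows that, after a shift and multiplication by a positive number, the energy can follow any linear combination of the unstable exponentials.

\begin{theorem}\label{thm:main}
Let $0<\beta<1$, and let $u_*$ be a nondegenerate unstable steady state of {\rm(AC)}, {\rm(CH)} or {\rm(MBE)}. Let $R,\delta>0$ and
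\[
\Theta(\tau)=\sum_{j\le\nu}\theta_je^{\sigma_j\tau}\quad\text{with arbitrary }\theta_j\in\R .
\]
For every sufficiently small $\rho>0$ and every $T\ge T_0(\rho)$, there are a solution $u$ of \eqref{eq:flow} and a number $E_T$ such that $\|u_0-u_*\|_1\le C\rho$ and
\begin{equation}\label{eq:profile}
\Big|\rho^{-2p-1}T^{2\beta}\big(E(u(T+\tau))-E_T\big)-\Theta(\tau)\Big|\le\delta\quad\text{for } -R\le\tau\le0 .
\end{equation}
The initial displacement $u_0-u_*$ has the form \eqref{eq:data}.
\end{theorem}
\begin{proof}
Take the solution of Theorem~\ref{thm:bvp} with $\gamma_j=\Gamma(1-\beta)\theta_j/\eta_j$. Below, $o(1)$ denotes a term that tends to zero as $T\to\infty$ with $\rho$ fixed, uniformly for $-R\le\tau\le0$. The constants in the $O$-terms do not depend on $\rho$, $T$ or $\tau$.

{\bf Step 1:} The state near time $T$. The vector $w(0)$ depends on $T$, but it stays in a bounded subset of the span of finitely many fixed eigenvectors. So the limit in \eqref{eq:MLbounds} gives
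\[
T^\beta\cS(T+\tau)w(0)=q+o(1)\ \text{ in } V,\qquad\text{where}\quad q:=\frac{A^{-1}w(0)}{\Gamma(1-\beta)} .
\]
By \eqref{eq:expansion},
\begin{equation}\label{eq:state}
T^\beta w(T+\tau)=q+\rho^{p+1}\sum_{j\le\nu}\gamma_je^{\sigma_j\tau}\varphi_j+o(1)\ \text{ in } V.
\end{equation}

{\bf Step 2:} The energy near time $T$. By \eqref{eq:G},
\[
E(u_*+w)=E(u_*)+\tfrac12\iprod{Aw,w}+O(\|w\|_1^3).
\]
At time $T+\tau$ the last term is $O(T^{-3\beta})$. Insert \eqref{eq:state} and use $\iprod{Aq,\varphi_j}=b_j/\Gamma(1-\beta)$ for $j\le\nu$. With $E_T:=E(u_*)+\frac12T^{-2\beta}\iprod{Aq,q}$, we find
\[
T^{2\beta}\big(E(u(T+\tau))-E_T\big)=\rho^{p+1}\sum_{j\le\nu}\frac{b_j\gamma_j}{\Gamma(1-\beta)}e^{\sigma_j\tau}+O(\rho^{2p+2})+o(1).
\]

{\bf Step 3:} Conclusion. By \eqref{eq:data}, $b_j=\rho^p\eta_j+O(\rho^{p+1})+o(1)$. The right-hand side above is therefore $\rho^{2p+1}\Theta(\tau)+O(\rho^{2p+2})+o(1)$. Divide by $\rho^{2p+1}$, then choose first $\rho$ small and next $T$ large.
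\end{proof}

\begin{corollary}\label{cor:order}
Suppose that $A$ has $K$ distinct negative eigenvalues. Let $\tau_0,\dots,\tau_K\le0$ be distinct numbers, listed in any order. For every neighbourhood of $u_*$ in $V$ and every sufficiently large $T$, there is a nonempty open set of initial data in that neighbourhood for which
\[
E(u(T+\tau_0))<E(u(T+\tau_1))<\dots<E(u(T+\tau_K)).
\]
In particular, since $K\ge1$, the monotonicity property \eqref{eq:mono} is false.
\end{corollary}
\begin{proof}
By Rolle's theorem, a nontrivial combination of $K+1$ distinct real exponentials has at most $K$ real zeros. Apply this to the constant function and the $K$ distinct functions $e^{\sigma_j\tau}$. It follows that we can choose $\Theta$ and a constant $c$ with $\Theta(\tau_i)=c+i$ for $0\le i\le K$. Now use Theorem~\ref{thm:main} with $\delta=1/3$. The strict inequalities persist for nearby data, by Theorem~\ref{thm:flow}.
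\end{proof}

\begin{corollary}\label{cor:profile}
Consider {\rm(AC)} with $u_*=0$. Let $\Theta$ be any continuous function on $[-R,0]$, and let $\delta>0$. Then the conclusion of Theorem~\ref{thm:main} holds for all sufficiently small $\eps$ with $\eps^{-2}\notin\{\lambda_j\}$.
\end{corollary}
\begin{proof}
Approximate $\Theta$ within $\delta/3$ by $e^\tau P(\tau)$, where $P$ is a polynomial of degree less than some $K$. The first $K$ distinct eigenvalues $\lambda$ of $-\Delta$ give distinct growth rates $(1-\eps^2\lambda)^{1/\beta}$, which tend to $1$ as $\eps\to0$. For $i<K$, the $i$th divided difference of $\sigma\mapsto e^{\sigma\tau}$ at these rates tends to $\tau^ie^\tau/i!$, uniformly in $\tau$. So, for small $\eps$, some combination of the $e^{\sigma_j\tau}$ lies within $2\delta/3$ of $\Theta$. Apply Theorem~\ref{thm:main} to this combination with tolerance $\delta/3$.
\end{proof}

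\begin{corollary}\label{cor:num}
Let $u$ be a solution with $E(u(s))<E(u(t))$ for some $s<t$, as provided by Corollary~\ref{cor:order}. Consider any numerical method whose approximations at time levels tending to $s$ and $t$ converge in $V$ to $u(s)$ and $u(t)$. On all sufficiently fine discretizations, it increases $E$ in at least one step. This applies to the DPG method of every degree, with the spaces of Theorem~\ref{thm:flow}{\rm(ii)}, when $J$ is large and then $k$ is small.
\end{corollary}
\begin{proof}
Since $E$ is continuous on $V$, the strict inequality passes to the approximations. The last statement follows from Theorem~\ref{thm:flow}.
\end{proof}

Thus the history terms in the modified energies of \cite{LTZ,QTWY,FKW} cannot be removed by designing a better scheme.

\setcounter{equation}{0}
\section{Examples}\label{sec:examples}
We finish with three examples. The first makes the Allen--Cahn data explicit. The other two prove the remaining claims of the introduction.

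\subsection{Example 1} (Allen--Cahn, every $\eps$)
Let $\Omega=(\R/2\pi\mathbb Z)^d$ and $\eps>0$. Choose an integer $\ell>1/\eps$, and consider (AC) on a circle of length $2\pi/\ell$. At $u_*=0$ only the constant mode is unstable, with $\sigma_1=1$, and \eqref{eq:saddle} holds.

Take $y=\cos\ell x_1+\cos2\ell x_1$, and put $a=\eps^2\ell^2-1$ and $a'=4\eps^2\ell^2-1$. The mean of $(\cS(t)y)^3$ is $\frac34e_a(t)^2e_{a'}(t)>0$, so \eqref{eq:eta} holds. Apply Theorem~\ref{thm:main} with $\Theta(\tau)=e^\tau$, and extend the solution periodically to $\Omega$. For small $\rho$ and large $T$, we obtain a constant
\[
b=\frac34\rho^3\int_0^\infty e^{-t}e_a(t)^2e_{a'}(t)\,dt+O(\rho^4)
\]
such that the solution starting from
\[
u_0(x)=\rho\,(\cos\ell x_1+\cos2\ell x_1)+b
\]
satisfies $E(u(T))>E(u(T-1))$. So, with periodic boundary conditions, \eqref{eq:mono} fails for every $\beta\in(0,1)$ and every $\eps>0$, for trigonometric data with $|u_0|<1$.

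\subsection{Example 2} (Optimality of the constant)
We choose a curve that nearly gives equality in the proof of Theorem~\ref{thm:discrete}, and then build an energy whose flow follows it.

\begin{theorem}\label{thm:sharp}
Let $c>\sin^2(\beta\pi/2)$. There are an energy $E\in C^\infty(\R^2)$ satisfying {\rm(H)} and a solution of \eqref{eq:flow} such that
\[
0<E(u(0))-E(u(2))<c\,\big[E(u(0))-E(u(1))\big].
\]
Hence the constants in \eqref{eq:law} and \eqref{eq:dlaw} are optimal.
\end{theorem}
\begin{proof}
{\bf Step 1:} The velocity. For scalar $v\in L_2(0,2)$, put $Q_v(t)=\int_0^t(\I^{1-\beta}v)\,v\,dr$. Let $q=1-\beta/2$ and $\theta=\cos(\beta\pi/2)$. Define
\[
v(1-r)=r^{-q},\qquad v(1+r)=-\theta\,r^{-q}\qquad\text{for } e^{-\ell}<r<1,
\]
and let $v=0$ elsewhere. The kernels $\omega_{1-\beta}(|r\pm r'|)(rr')^{-q}$ are homogeneous of degree $-2$. Using $r$ and $r'/r$ as variables, we obtain, as $\ell\to\infty$,
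\[
Q_v(1)=\ell J_1+o(\ell),\qquad Q_v(2)=\ell\big[(1+\theta^2)J_1-\theta J_2\big]+o(\ell),
\]
where
\begin{align*}
J_1&=\int_0^1\omega_{1-\beta}(1-r)\,r^{-q}dr=\frac{\Gamma(\beta/2)}{\Gamma(1-\beta/2)},\\
J_2&=\int_0^\infty\omega_{1-\beta}(1+r)\,r^{-q}dr=\frac{\Gamma(\beta/2)^2}{\Gamma(\beta)\Gamma(1-\beta)} .
\end{align*}
The reflection formula gives $J_2/J_1=\sin(\beta\pi)/\sin(\beta\pi/2)=2\theta$. Therefore
\[
Q_v(2)/Q_v(1)\to1-\theta^2=\sin^2(\beta\pi/2).
\]
Since $Q_v(t)$ depends continuously on $v\in L_2(0,2)$, there is $v\in C_c^\infty(0,2)$ with $0<Q_v(2)<c\,Q_v(1)$.

{\bf Step 2:} The energy. Extend this $v$ by zero. For $\rho>0$, consider the curve
\[
u(t)=\Big(\int_0^tv\,dr,\ \rho\,t^\beta\Big),\qquad\text{for which}\quad\partial_t^\beta u=\big(\I^{1-\beta}v,\ \rho\,\Gamma(1+\beta)\big).
\]
Define $X$ and $P$ on $[0,\infty)$ by $X(\rho t^\beta)=\int_0^tv\,dr$ and $P(\rho t^\beta)=\I^{1-\beta}v(t)$. Both vanish near zero, so their extensions by zero are smooth on $\R$. Set
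\[
E(x_1,x_2)=-P(x_2)\big(x_1-X(x_2)\big)-\int_0^{x_2}\big(P(r)X'(r)+\rho\,\Gamma(1+\beta)\big)dr .
\]
On the curve $x_1=X(x_2)$ we have $\nabla E=-(P(x_2),\rho\,\Gamma(1+\beta))$. Thus $u$ solves \eqref{eq:flow}, and
\[
E(u(0))-E(u(t))=Q_v(t)+\rho^2\,\Gamma(1+\beta)\,t^\beta .
\]
For small $\rho$ this gives the required inequalities. To satisfy (H), modify $E$ outside a neighbourhood of $u([0,2])$ so that it equals $|x|^2$ for large $|x|$.

Finally, a better constant in \eqref{eq:dlaw} would pass to this flow by Theorem~\ref{thm:flow}(i). So that constant is optimal too.
\end{proof}

For instance, when $\beta=1/2$, a flow can regain any fraction less than one half of the energy it has lost, and never more than one half.

\subsection{Example 3} (A convex energy)
Let $\Omega$ be a bounded Lipschitz domain, $H=L_2(\Omega)$ and $V=H_0^1(\Omega)$. For the linear problem of \cite{MAF} with zero source, the energy is $\frac12\sum_j\lambda_je_{\lambda_j}(t)^2\iprod{u_0,\varphi_j}^2$, where $(\lambda_j,\varphi_j)$ are now the Dirichlet eigenpairs. This is nonincreasing. One convex term can change that.

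\begin{theorem}\label{thm:convex}
For every $0<\beta<1$, there are $\phi\in V$ and a convex function $\psi\in C^\infty(\R)$, with $\psi\ge0$ and $\psi''$ bounded, such that \eqref{eq:mono} fails for the uniformly convex energy
\[
E(u)=\tfrac12\|\nabla u\|^2+\psi(\iprod{u,\phi}).
\]
The solution can be taken in a two-dimensional invariant subspace.
\end{theorem}
\begin{proof}
Identify the span of two eigenfunctions, with eigenvalues $\lambda<\lambda'$, with $\R^2$. We take $\phi$ and $u_0$ in this span, which is then invariant. Put $D=\operatorname{diag}(\lambda,\lambda')$.

{\bf Step 1:} The choice of $\phi$. The linear flow starting from $(1,1)$ is $u^0=(e_\lambda,e_{\lambda'})$. By Lemma~\ref{lem:ML}, both components are positive and have negative derivatives. There is $s>0$ such that the vectors
\[
g:=-Du^0(s)\quad\text{and}\quad v:=(u^0)'(s)
\]
are not parallel. Indeed, otherwise $e_{\lambda'}=e_\lambda^{\lambda'/\lambda}$, which contradicts the limit in \eqref{eq:MLbounds}. Let $\vartheta>0$ be the angle between $g$ and $v$, and let $\phi$ be the unit vector that bisects it. Then
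\begin{equation}\label{eq:bisect}
m_0:=\iprod{g,\phi}\iprod{v,\phi}-\iprod{g,v}=\tfrac12|g||v|(1-\cos\vartheta)>0 .
\end{equation}
Both components of $\phi$ are negative, so $\iprod{u^0(t),\phi}$ is increasing and $\iprod{v,\phi}>0$.

{\bf Step 2:} A steep penalty. For $\Lambda>0$, take $\psi(r)=\frac\Lambda2\big(r-\iprod{u^0(s),\phi}\big)_+^2$. The solution $u$ starting from $(1,1)$ equals $u^0$ on $[0,s]$. Put $\ell=\Lambda^{-1/\beta}$ and, for $\tau\ge0$,
\[
W_\Lambda(\tau)=\ell^{-1}(u-u^0)(s+\ell\tau),\qquad d_\Lambda(\tau)=\ell^{-1}\big(u^0(s+\ell\tau)-u^0(s)\big).
\]
Subtracting the integral equations for $u$ and $u^0$ gives
\[
W_\Lambda=-\I^\beta\Big(\Lambda^{-1}DW_\Lambda+\iprod{d_\Lambda+W_\Lambda,\phi}_+\,\phi\Big).
\]
As $\Lambda\to\infty$, we have $d_\Lambda(\tau)\to\tau v$ uniformly on bounded intervals. By Gronwall's inequality, $W_\Lambda$ converges in the same sense to the solution of $W=-\I^\beta\big(\iprod{\tau v+W,\phi}_+\,\phi\big)$. Since $e_1=1-\I^\beta e_1$ and $e_1>0$, this solution is
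\[
W(\tau)=\iprod{v,\phi}\big(Z(\tau)-\tau\big)\phi,\qquad Z(\tau):=\int_0^\tau e_1(r)\,dr .
\]
By \eqref{eq:MLbounds}, $Z(\tau)/\tau\to0$ as $\tau\to\infty$.

{\bf Step 3:} The energy rises. The gradient of $E$ at $u(s)$ is $-g$. By convexity,
\[
\ell^{-1}\big[E(u(s+\ell\tau))-E(u(s))\big]\ge-\iprod{g,d_\Lambda(\tau)+W_\Lambda(\tau)} .
\]
As $\Lambda\to\infty$, the right-hand side tends to $m_0\tau-\iprod{g,\phi}\iprod{v,\phi}Z(\tau)$. By \eqref{eq:bisect}, this is positive for large $\tau$. Fix such a $\tau$, and then fix a large $\Lambda$. Then $E(u(s+\ell\tau))>E(u(s))$.

Finally, mollify $\psi$. This preserves convexity, nonnegativity and the bound on $\psi''$. It changes $\psi'$ by an arbitrarily small amount uniformly on $\R$, and $\psi$ by an arbitrarily small amount on bounded sets. By Gronwall's inequality, the strict increase persists.
\end{proof}

\begin{thebibliography}{99}

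\bibitem{BO} S. Breuer and E. T. Onat, \emph{On recoverable work in linear viscoelasticity}, Z. Angew. Math. Phys., 15 (1964), pp.~12--21.

\bibitem{CDST} N. D. Cong, T. S. Doan, S. Siegmund and H. T. Tuan, \emph{On stable manifolds for fractional differential equations in high-dimensional spaces}, Nonlinear Dynam., 86 (2016), pp.~1885--1894.

\bibitem{DYZ} Q. Du, J. Yang and Z. Zhou, \emph{Time-fractional Allen--Cahn equations: analysis and numerical methods}, J. Sci. Comput., 85 (2020), article 42.

\bibitem{FLLX} Y. Feng, L. Li, J.-G. Liu and X. Xu, \emph{Continuous and discrete one dimensional autonomous fractional ODEs}, Discrete Contin. Dyn. Syst. Ser. B, 23 (2018), pp.~3109--3135.

\bibitem{FS} D. A. French and J. W. Schaeffer, \emph{Continuous finite element methods which preserve energy properties for nonlinear problems}, Appl. Math. Comput., 39 (1990), pp.~271--295.

\bibitem{FKW} M. Fritz, U. Khristenko and B. Wohlmuth, \emph{Equivalence between a time-fractional and an integer-order gradient flow: the memory effect reflected in the energy}, Adv. Nonlinear Anal., 12 (2023), article 20220262.

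\bibitem{Henry} D. Henry, \emph{Geometric Theory of Semilinear Parabolic Equations}, Lecture Notes in Math. 840, Springer, Berlin, 1981.

\bibitem{JLGZ} B. Ji, H.-L. Liao, Y. Gong and L. Zhang, \emph{Adaptive second-order Crank--Nicolson time-stepping schemes for time-fractional molecular beam epitaxial growth models}, SIAM J. Sci. Comput., 42 (2020), pp.~B738--B760.

\bibitem{LS} W. Li and A. J. Salgado, \emph{Time fractional gradient flows: theory and numerics}, Math. Models Methods Appl. Sci., 33 (2023), pp.~377--453.

\bibitem{LTZ} H.-L. Liao, T. Tang and T. Zhou, \emph{An energy stable and maximum bound preserving scheme with variable time steps for time fractional Allen--Cahn equation}, SIAM J. Sci. Comput., 43 (2021), pp.~A3503--A3526.

\bibitem{Morrey} C. B. Morrey, \emph{On the analyticity of the solutions of analytic non-linear elliptic systems of partial differential equations, Part I}, Amer. J. Math., 80 (1958), pp.~198--218.

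\bibitem{MAF} K. Mustapha, B. Abdallah and K. M. Furati, \emph{A discontinuous Petrov-Galerkin method for time-fractional diffusion equations}, SIAM J. Numer. Anal., 52 (2014), pp.~2512--2529; arXiv:1409.1935.

\bibitem{MS} K. Mustapha and D. Sch\"otzau, \emph{Well-posedness of $hp$-version discontinuous Galerkin methods for fractional diffusion wave equations}, IMA J. Numer. Anal., 34 (2014), pp.~1426--1446.

\bibitem{QTWY} C. Quan, T. Tang, B. Wang and J. Yang, \emph{A decreasing upper bound of the energy for time-fractional phase-field equations}, Commun. Comput. Phys., 33 (2023), pp.~962--991.

\bibitem{QTY} C. Quan, T. Tang and J. Yang, \emph{How to define dissipation-preserving energy for time-fractional phase-field equations}, CSIAM Trans. Appl. Math., 1 (2020), pp.~478--490.

\bibitem{Sh} L. P. Shilnikov, \emph{On a Poincar\'e--Birkhoff problem}, Math. USSR-Sb., 3 (1967), pp.~353--371.

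\bibitem{TYZ} T. Tang, H. Yu and T. Zhou, \emph{On energy dissipation theory and numerical stability for time-fractional phase-field equations}, SIAM J. Sci. Comput., 41 (2019), pp.~A3757--A3778.

\end{thebibliography}

\end{document}
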